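\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The singular value decomposition over finite fields]
{A short proof of the singular value decomposition over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick found the analog of the singular value decomposition for finite
fields by classifying the orbits of $\GU_m(q)\times\GU_n(q)$ on
$M_{m\times n}(q^2)$. His proof rests on Kronecker's classification of
pencils and on the Lang--Steinberg theorem. We give a short proof that uses
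neither. It takes place over the finite field itself, is the same in every
characteristic, and assumes only Fitting's lemma and the rational canonical
form. We also recover the number of orbits, the possible pairs of Jordan
forms of nilpotent $AA^*$ and $A^*A$, and the corresponding restriction on
$AA^{\top}$ and $A^{\top}A$ over any field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The singular value decomposition says that a complex $m\times n$ matrix $A$
is determined, up to multiplication on both sides by unitary matrices, by the
eigenvalues of $A^*A$. Over a finite field, a Hermitian matrix need not be
diagonalizable and $A^*A$ may vanish when $A$ does not, so more invariants
are needed.

Let $F=\FF_{q^2}$ and $F_0=\FF_q$, and write $\bar a=a^q$ and
$A^*=\bar A^{\top}$. Guralnick \cite{Gu} classified the orbits of
$\GU_m(q)\times\GU_n(q)$ on $M_{m\times n}(q^2)$, a problem that arose in
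work on character bounds \cite{GLT}. He starts from Kronecker's
classification of pencils, and uses Burnside's lemma and the Krull--Schmidt
theorem to classify pairs of maps going in opposite directions. He then
descends from the algebraic closure, using the connectedness of stabilizers
and the Lang--Steinberg theorem. For odd $q$, the classification can also be
assembled from \cite[Theorem 2]{MSSZ} and \cite[Theorem 3.6]{Se}, which rely
on Sergeichuk's reduction of systems of forms to representations of quivers.
For indefinite forms over $\CC$, see \cite{BR}.

Our proof has two short steps. A counting argument gives a polar
decomposition over $F$, which allows us to forget the forms. What is then
left is to choose a Jordan basis for the single operator
$\left(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right)$.

The closest earlier argument is that of Horn and Merino \cite{HM}, who follow
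this plan for complex orthogonal equivalence. The classical tool in that
setting is a square root that is a polynomial in the given matrix
\cite[Chapter XI]{Ga}. Such roots need not exist over $F$, and we use a norm
instead (Lemma \ref{norm}). That lemma is a known consequence of Lang's
theorem; we prove it directly by adapting the familiar argument with
Hilbert's Theorem 90. The Jordan basis and its rank invariants go back to
\cite{DP, HM}, and we find the basis by Pt\'ak's method \cite{Pt}, as Holtz
does in \cite{Ho}. The results stated below are Guralnick's. Our contribution
is the elementary route to them.

A \emph{Hermitian space} is a finite dimensional $F$-space with a
nondegenerate Hermitian form. Linear maps $T:V\to W$ and $T':V'\to W'$
between Hermitian spaces are \emph{equivalent} if $T'=YTX^{-1}$ for some
bijective isometries $X$ and $Y$. Hermitian spaces have orthonormal bases, so
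the equivalence classes with $\dim W=m$ and $\dim V=n$ are the orbits we
want. We write $T^*$ for the adjoint of $T$. The first result separates the
problem into two cases.

\begin{theorem}\label{reduce}
Let $T:V\to W$ be linear. There are unique decompositions $V=V_0\perp V_1$
and $W=W_0\perp W_1$ such that $T$ is the sum of a bijection
$T_0:V_0\to W_0$ and a map $T_1:V_1\to W_1$ with $T_1^*T_1$ nilpotent.
\end{theorem}

Write $k(G)$ for the number of conjugacy classes of a finite group $G$.

\begin{theorem}\label{invertible}
The map $T\mapsto T^*T$ induces a bijection from the orbits of
$\GU_n(q)\times\GU_n(q)$ on $\GL_n(q^2)$ to the $\GU_n(q)$-conjugacy classes
of invertible Hermitian matrices. These correspond bijectively, by similarity
over $F$, to the conjugacy classes of $\GL_n(q)$. So there are $k(\GL_n(q))$
orbits.
\end{theorem}

For the nilpotent case, attach to $T$ the operator
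\[
S(v+w)=T^*w+Tv \qquad (v\in V,\ w\in W)
\]
on $E=V\perp W$. It is self-adjoint, with $SV\subseteq W$ and
$SW\subseteq V$. Conversely, any operator with these properties is attached
to its restriction $T:V\to W$. A \emph{chain} of length $\ell$ is a sequence
$e_1,\dots,e_\ell$ of nonzero vectors with $e_1\in V\cup W$, $Se_i=e_{i+1}$
for $i<\ell$, and $Se_\ell=0$. Its terms alternate between $V$ and $W$.

For each $d\ge1$ we define three maps, called \emph{blocks}, by giving a
basis of $E$ made of chains. Inner products of basis vectors are $0$ unless
listed.
\begin{enumerate}
\item $R_d$ has one chain $e_1,\dots,e_{2d-1}$, with $e_1\in V$ and
$(e_i,e_j)=1$ for $i+j=2d$. Here $\dim V=d$ and $\dim W=d-1$.
\item $R'_d$ is the same with $V$ and $W$ exchanged.
\item $D_d$ has two chains $e_1,\dots,e_{2d}$ and $e'_1,\dots,e'_{2d}$, with
$e_1\in V$, $e'_1\in W$ and $(e_i,e'_j)=(e'_j,e_i)=1$ for $i+j=2d+1$. Here
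$\dim V=\dim W=2d$.
\end{enumerate}
In each case the Gram matrix is a symmetric permutation matrix, $V\perp W$ by
the parity of $i+j$, and $S$ is self-adjoint because applying it to either
argument raises $i+j$ by one. In these bases the maps and the forms are
defined over the prime field. Let $p$ denote the partition function.

\begin{theorem}\label{nilpotent}
If $T^*T$ is nilpotent, then $T$ is equivalent to an orthogonal sum of
blocks, with uniquely determined multiplicities. The number $f(m,n)$ of such
orbits does not depend on $q$, and
\begin{equation}\label{gf}
\sum_{m,n\ge0}f(m,n)x^my^n=
\prod_{d\ge1}\frac{1}{(1-x^{d-1}y^{d})(1-x^{d}y^{d-1})(1-x^{2d}y^{2d})}.
\end{equation}
If $n\ge2m$, then $f(m,n)=\sum_{m_1+m_2+2m_3=m}p(m_1)p(m_2)p(m_3)$.
\end{theorem}

Together these give the classification.

\begin{cor}\label{count}
The similarity class of $T_0^*T_0$ and the multiplicities of the blocks in
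$T_1$ form a complete set of invariants for $T$. For $m\le n$, the group
$\GU_m(q)\times\GU_n(q)$ has exactly
\[
\sum_{i=0}^m f(m-i,n-i)\,k(\GL_i(q))
\]
orbits on $M_{m\times n}(q^2)$.
\end{cor}

We also reprove Guralnick's analog of Flanders' theorem \cite{Fl} on $AB$ and
$BA$. Partitions are written in decreasing order and padded with zeros. Given
partitions $\alpha$ and $\beta$, let $\gamma$ be the sequence of those
$\alpha_i$ for which $\alpha_i=\beta_i>0$. Cut $\gamma$ wherever two
neighboring terms differ by more than $1$, and call the pieces its
\emph{components}.

\begin{theorem}\label{jordan}
Let $\alpha$ and $\beta$ be partitions of $m$ and $n$. For some
$A\in M_{m\times n}(q^2)$ the matrices $AA^*$ and $A^*A$ are nilpotent of
Jordan types $\alpha$ and $\beta$ if and only if
\begin{enumerate}
\item $|\alpha_i-\beta_i|\le1$ for every $i$; and
\item each component of $\gamma$ that does not contain $1$ has an even number
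of terms.
\end{enumerate}
\end{theorem}

\begin{cor}\label{transpose}
Let $A$ be a matrix over any field. If $AA^{\top}$ and $A^{\top}A$ are
nilpotent of Jordan types $\alpha$ and $\beta$, then {\rm(1)} and {\rm(2)}
hold.
\end{cor}

Section \ref{hermitian} contains the polar decomposition and Section
\ref{chains} the Jordan basis. The results above are deduced in Section
\ref{orbits}, and we close with a test for equivalence.

\section{Hermitian Operators over Finite Fields}\label{hermitian}

\begin{lemma}\label{norm}
If $h$ is an invertible self-adjoint operator on a Hermitian space, then
$h=g^*g$ for some $g\in F[h]$.
\end{lemma}

\begin{proof}
The ring $\Lambda=F[h]$ is finite, commutative and stable under $*$. Consider
the endomorphisms $\nu(g)=g^*g$ and $\delta(g)=g/g^*$ of its unit group $G$.
We have $h\in\ker\delta$ and $\im\nu\subseteq\ker\delta$. It is enough to
show that $\ker\nu\subseteq\im\delta$, for then
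\[
|\im\nu|=|G|/|\ker\nu|\ \ge\ |G|/|\im\delta|=|\ker\delta|.
\]

So let $u\in\ker\nu$, and fix $\theta\in F\setminus F_0$. The elements
$y=1+u$ and $z=\theta+\bar\theta u$ satisfy $y=uy^*$ and $z=uz^*$. As
$\Lambda$ is finite, some positive power $\varepsilon$ of $y^*y=u^{-1}y^2$ is
idempotent. Since $\varepsilon^*=\varepsilon$, the element
\[
g=y+(1-\varepsilon)z
\]
also satisfies $g=ug^*$. Reduce modulo any maximal ideal of $\Lambda$. If
$y\not\equiv0$, then $\varepsilon\equiv1$ and $g\equiv y$. If $y\equiv0$,
then $\varepsilon\equiv0$, $u\equiv-1$ and $g\equiv\theta-\bar\theta$. In
both cases $g\not\equiv0$. Hence $g$ is a unit and $u=\delta(g)$.
\end{proof}

Applied to a Gram matrix, the lemma gives the existence of orthonormal bases.
Applied to $P^*P$, it gives a polar decomposition $P=Ug$ of a bijection $P$,
which we use just as one does over $\CC$.

\begin{propo}\label{polar}
Let $S$ and $S'$ be self-adjoint operators on Hermitian spaces $E$ and $E'$,
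and let $P:E\to E'$ be a linear bijection with $PS=S'P$. Then $US=S'U$ for
some isometry $U:E\to E'$. If moreover $E=V\perp W$, $E'=V'\perp W'$, $PV=V'$
and $PW=W'$, then we may take $UV=V'$ and $UW=W'$.
\end{propo}

\begin{proof}
Let $h=P^*P$ and write $h=g^*g$ with $g\in F[h]$. Then $U=Pg^{-1}$ satisfies
$U^*U=1$. Taking adjoints in $PS=S'P$ gives $SP^*=P^*S'$, so
$Sh=P^*S'P=hS$. Thus $g$ commutes with $S$, and $US=S'U$. Under the extra
hypothesis, $(hv,w)=(v,hw)=(Pv,Pw)=0$ for $v\in V$ and $w\in W$. So $h$
preserves $V$ and $W$, and therefore so does $g$.
\end{proof}

The next result is proved by the Lang--Steinberg theorem in
\cite[Lemma 3.1]{FG} and \cite[Theorem 2.3]{FGS}. Proposition \ref{polar}
takes the place of that theorem.

\begin{cor}\label{classes}
Similarity over $F$ gives a bijection between the $\GU_n(q)$-conjugacy
classes of Hermitian $n\times n$ matrices and the similarity classes in
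$M_n(q)$.
\end{cor}

\begin{proof}
If $H$ is Hermitian, then $\bar H=H^{\top}$ has the same invariant factors as
$H$, so these lie in $F_0[x]$. By Proposition \ref{polar} they determine $H$
up to unitary conjugacy. It remains to realize every list of invariant
factors over $F_0$. By taking orthogonal sums, it is enough to realize a
single monic $c\in F_0[x]$ of degree $d\ge1$.

On $F[x]/(c)$, let $(a,b)$ be the coefficient of $x^{d-1}$ in the remainder
of $a\bar b$ modulo $c$. This form is Hermitian because $\bar c=c$. It is
nondegenerate because $(a,x^{d-1-\deg a})\ne0$ for every nonzero $a$ of
degree less than $d$. Multiplication by $x$ is self-adjoint and has the
single invariant factor $c$.
\end{proof}

\section{Chains}\label{chains}

No forms are used in this section. Let $E=V\oplus W$ be a finite dimensional
space over any field, and let $S$ be a nilpotent operator with
$SV\subseteq W$ and $SW\subseteq V$.

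\begin{lemma}\label{basis}
The space $E$ has a basis that is a disjoint union of chains.
\end{lemma}

\begin{proof}
Assume $E\ne0$ and let $\ell$ be least with $S^\ell=0$. Choose
$e\in V\cup W$ with $S^{\ell-1}e\ne0$, and then a linear functional $\phi$
that vanishes on $V$ or on $W$ and has $\phi(S^{\ell-1}e)\ne0$. Put
\[
C=\langle e,Se,\dots,S^{\ell-1}e\rangle,\qquad
C'=\bigcap_{i=0}^{\ell-1}\ker(\phi S^i).
\]
The matrix $(\phi(S^{i+j}e))_{0\le i,j<\ell}$ has nonzero entries on the
antidiagonal and zeros below it, so it is invertible. Hence the chain
$e,\dots,S^{\ell-1}e$ is a basis of $C$, and $E=C\oplus C'$. Since
$S^\ell=0$, we have $SC'\subseteq C'$. Since each $\phi S^i$ vanishes on $V$
or on $W$, we have $C'=(C'\cap V)\oplus(C'\cap W)$. Apply induction to $C'$.
\end{proof}

In such a basis, let $a_\ell$ and $b_\ell$ be the numbers of chains of length
$\ell$ that start in $V$ and in $W$, respectively. Put $r_j=\dim S^jV$ and
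$s_j=\dim S^jW$.

\begin{lemma}\label{ranks}
For $\ell\ge1$,
\[
a_\ell=r_{\ell-1}+s_{\ell+1}-r_\ell-s_\ell,\qquad
b_\ell=s_{\ell-1}+r_{\ell+1}-r_\ell-s_\ell .
\]
In particular, if $r_j=s_j$ for all odd $j$, then $a_\ell=b_\ell$ for all
even $\ell$.
\end{lemma}

\begin{proof}
The subspace $SW$ is spanned by the basis vectors in $V$ that do not start a
chain. So $S^jV/S^{j+1}W$ has a basis given by the nonzero vectors $S^je$,
where $e\in V$ starts a chain. Thus $r_j-s_{j+1}=\sum_{i>j}a_i$. Subtracting
the case $j=\ell$ from the case $j=\ell-1$ gives $a_\ell$, and $b_\ell$
follows by symmetry.
\end{proof}

\section{Orbits}\label{orbits}

We return to a map $T:V\to W$ of Hermitian spaces and its operator $S$ on
$E=V\perp W$. Note that $S^2$ acts as $T^*T$ on $V$ and as $TT^*$ on $W$. As
$(TT^*)^{j+1}=T(T^*T)^jT^*$, the operator $S$ is nilpotent exactly when
$T^*T$ is.

\begin{proof}[Proof of Theorem \ref{reduce}]
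Take an even $j\ge\dim E$. By Fitting's lemma, $E=\im S^j\oplus\ker S^j$ is
the only decomposition into invariant subspaces with $S$ bijective on the
first and nilpotent on the second. This gives uniqueness. The summands are
orthogonal because $S^j$ is self-adjoint. Since $S^j$ preserves $V$ and $W$,
intersecting the summands with $V$ and $W$ gives the required decompositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invertible}]
Replacing $T$ by $YTX^{-1}$, with $X$ and $Y$ unitary, replaces $T^*T$ by
$XT^*TX^{-1}$. So the first map is well defined, and it is onto by Lemma
\ref{norm}. If $(T')^*T'=XT^*TX^{-1}$ with $X$ unitary, then $Y=T'XT^{-1}$
satisfies $Y^*Y=1$, so the map is one-to-one. The rest is Corollary
\ref{classes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Choose a basis of chains by Lemma \ref{basis}. For odd $j$, the maps
$S^j:V\to W$ and $S^j:W\to V$ are adjoint, so they have the same rank. By
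Lemma \ref{ranks}, $a_{2d}=b_{2d}$ for all $d$.

Let $T':V'\to W'$ be the orthogonal sum, over all $d$, of $a_{2d-1}$ copies
of $R_d$, $b_{2d-1}$ copies of $R'_d$ and $a_{2d}$ copies of $D_d$. Its
operator $S'$ has the same numbers $a_\ell$ and $b_\ell$ as $S$. Matching the
chains gives a linear bijection $P$ with $PS=S'P$, $PV=V'$ and $PW=W'$. By
Proposition \ref{polar} we may take $P$ to be an isometry, so $T$ is
equivalent to $T'$. The multiplicities are unique by Lemma \ref{ranks}, since
equivalent maps have the same $r_j$ and $s_j$.

Recording the dimensions of the blocks gives \eqref{gf}. Every block except
$R_1$ has $\dim V\le2\dim W$. So if $n\ge2m$, any collection of blocks other
than $R_1$ with total $\dim W=m$ can be completed by copies of $R_1$ in
exactly one way. The values of $\dim W$ in the three families are then
$1,2,3,\ldots$ (twice) and $2,4,6,\ldots$, which gives the last formula.
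\end{proof}

By the uniqueness in Theorem \ref{reduce}, two maps are equivalent if and
only if their invertible parts are equivalent and their nilpotent parts are
equivalent. Corollary \ref{count} follows, with $i=\dim V_0$. This completes
the classification, and we turn to the Jordan forms.

\begin{proof}[Proof of Theorem \ref{jordan} and Corollary \ref{transpose}]
A chain with $i$ terms in $W$ and $j$ terms in $V$ contributes a Jordan block
of size $i$ to $TT^*$ and one of size $j$ to $T^*T$. So by Theorem
\ref{nilpotent}, the types $\alpha$ and $\beta$ occur if and only if the
following holds.
\begin{itemize}
\item[$(*)$] Up to order and zeros, $\alpha$ and $\beta$ are the first and
second coordinates of a list of pairs of the forms $(d,d-1)$, $(d-1,d)$ and
$(d,d)$, with $d\ge1$, in which each $(d,d)$ appears an even number of times.
\end{itemize}
Over any field, Section \ref{chains} applies to
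$S=\left(\begin{smallmatrix}0&A^{\top}\\A&0\end{smallmatrix}\right)$, and
$r_j=s_j$ for odd $j$ because transposition preserves rank. So $(*)$ also
holds in the setting of Corollary \ref{transpose}. It remains to show that
$(*)$ is equivalent to (1) and (2).

Assume $(*)$. As long as the list contains both $(d,d-1)$ and $(d-1,d)$ for
some $d$, replace these two pairs by $(d,d)$ and $(d-1,d-1)$. This does not
change $\alpha$ or $\beta$. The final list is totally ordered coordinatewise,
so in decreasing order it is the list of the $(\alpha_i,\beta_i)$. This gives
(1). It also shows that the terms of $\gamma$, apart from some $1$'s, fall
into couples $\{d,d\}$ and $\{d,d-1\}$. Each couple lies in one component,
which gives (2).

Conversely, assume (1) and (2), and list the nonzero pairs
$(\alpha_i,\beta_i)$. If $\gamma$ has an odd number of terms, it ends in $1$
by (2); in that case append $0$ to $\gamma$ and $(0,0)$ to the list. Couple
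the first term of $\gamma$ with the second, the third with the fourth, and so
on. By (2), each couple is $\{d,d\}$ or $\{d,d-1\}$ with $d\ge1$. Undoing the
replacement above for each couple of the second kind gives a list as in
$(*)$.
\end{proof}

\section{Further Remarks}

One can decide whether two matrices are equivalent without decomposing either
of them. Compare the invariants for pairs of complex matrices in \cite{HM}.

\begin{cor}
Two matrices $A,B\in M_{m\times n}(q^2)$ lie in the same orbit if and only if
$A^*A$ is similar to $B^*B$, $AA^*$ is similar to $BB^*$, and
$\rank A(A^*A)^j=\rank B(B^*B)^j$ for all $j\ge0$.
\end{cor}

\begin{proof}
These data are constant on orbits. For $T=A$, they determine the similarity
class of $T_0^*T_0$ and all the numbers $\dim S^jV$ and $\dim S^jW$.
Subtracting $\dim V_0$ gives the numbers $r_j$ and $s_j$ for $T_1$. Now apply
Lemma \ref{ranks} and Corollary \ref{count}.
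\end{proof}

The rank condition cannot be dropped, since $D_1$ is a nonzero $2\times2$
matrix with $A^*A=AA^*=0$.

\end{document}
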